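\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Shaf}{Shaf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
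\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}

\title[A quantitative unpolarized Shafarevich theorem]{A quantitative unpolarized Shafarevich theorem for hyper-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14J28, 11G35, 11F80}

\begin{document}

\begin{abstract}
Fu, Li, Takamatsu and Zou proved that a deformation type of hyper-K\"ahler varieties with $b_2\geq5$ has finitely many members over a number field $K$ with essentially good reduction outside a finite set $S$. We bound these varieties in terms of $N=3|D_K|\prod_{v\in S}\mathrm{N}v$. Outside an explicitly described exceptional class, each of them has a polarization of degree at most $N^c$, and there are at most $N^{c\log N}$ of them up to $K$-isomorphism. The constant $c$ depends only on the dimension and on $[K:\QQ]$, and no height enters. For the exceptional varieties the same count holds with one extra factor, a power of a discriminant which we do not bound.
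\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $K\subset\Qb\subset\CC$ be a number field and $S$ a finite set of finite places of $K$. Abelian varieties over $K$ of given dimension with good reduction outside $S$ are finite in number, by Faltings \cite{Fal} and Zarhin \cite{Zar85}. Andr\'e \cite{And} proved the analogue for K3 surfaces and hyper-K\"ahler varieties with a (very ample) polarization of bounded degree. The bound on the degree was removed for K3 surfaces by She \cite{She} and Takamatsu \cite{Tak}, and in higher dimension by Fu, Li, Takamatsu and Zou \cite{FLTZ}.

Following \cite[Definition 3.4]{FLTZ}, a hyper-K\"ahler variety over $K$ has \emph{essentially good reduction} at $v$ if, over a finite unramified extension of $K_v$, it is birational to a hyper-K\"ahler variety which extends to a smooth proper algebraic space over the ring of integers. Put
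\[
\Shaf_n(K,S)=\left\{X/K\ \middle|\
\begin{array}{l}
X\text{ is hyper-K\"ahler, }\dim X=2n,\ b_2(X)\geq5,\\
X\text{ has essentially good reduction outside }S
\end{array}\right\}\Big/\cong_K .
\]

\begin{theorem}\label{thm:known}
The set $\Shaf_n(K,S)$ is finite.
\end{theorem}

Within one deformation type this is \cite[Theorem 1.4]{FLTZ}. The number of deformation types with $b_2\geq 5$ in a given dimension is now known to be finite \cite[Corollary 1.3]{EM}. This follows from the boundedness theorem of Engel--Filipazzi--Greer--Mauri--Svaldi \cite{EFGMS} and the SYZ conjecture, proved by Engel--Mauri \cite{EM} and by OpenAI \cite{OAI}.

The proof of Theorem \ref{thm:known} bounds neither the number of varieties nor the degrees of their polarizations. It rests on the finiteness of an isogeny class of abelian varieties. The estimates of Masser--W\"ustholz \cite{MW} control such a class by a Faltings height, but no bound for this height in terms of $K$ and $S$ is known in general.

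\subsection{Counting hyper-K\"ahler varieties with bounded bad reduction}
Our aim is to obtain bounds in terms of
\[
N=3\,|D_K|\prod_{v\in S}\mathrm{N}v ,
\]
where $D_K$ is the discriminant of $K$. Let $T(X)\subset H^2(X_\CC,\ZZ(1))$ be the transcendental lattice, with the Beauville--Bogomolov form. The algebra $E(X)$ of Hodge endomorphisms of $T(X)_\QQ$ is a totally real field or a CM field \cite{Zar83}. Let $\epsilon_X\colon G_K\to\{\pm1\}$ be the determinant of the Galois action on $T(X)\otimes\QQ_\ell$. It is independent of $\ell$, by the Weil conjectures and the Chebotarev theorem.

\begin{definition}
We call $X$ \emph{odd} if $E(X)$ is totally real and $\dim_{E(X)}T(X)_\QQ$ is odd, and \emph{even} otherwise. We call $X$ \emph{non-exceptional} if one of the following holds:
\begin{enumerate}[(a)]
\item $X$ is even;
\item $E(X)=\QQ$, and $\epsilon_X$ does not occur in the representation $\Pic(X_{\Qb})_\QQ$ of $G_K$.
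\end{enumerate}
All other $X$ are called \emph{exceptional}.
\end{definition}

For instance, suppose that $X$ has geometric Picard number one and $E(X)=\QQ$. If $X$ is of $K3^{[n]}$ or $\mathrm{Kum}_n$ type with $n\geq2$, it is non-exceptional. If $X$ is a K3 surface or of O'Grady type, it is exceptional only when $G_K$ acts on $H^2(X_{\Qb},\QQ_\ell(1))$ with trivial determinant.

\begin{theorem}[Quantitative unpolarized Shafarevich theorem]\label{thm:main}
For all $n,k\geq1$ there is a constant $c=c(n,k)$ such that the following hold for every $K$ of degree at most $k$ and every $S$.
\begin{enumerate}[\rm(i)]
\item Every non-exceptional $X\in\Shaf_n(K,S)$ satisfies $|\disc\Pic(X_{\Qb})|\leq N^c$ and has a polarization over $K$ of degree at most $N^c$.
\item The set $\Shaf_n(K,S)$ has at most $N^{c\log N}$ non-exceptional members.
\end{enumerate}
\end{theorem}

As in \cite{FLTZ}, a polarization over $K$ is a Galois invariant ample class. We deduce Theorem \ref{thm:main} from a statement about the whole Shafarevich set. Call $X$ and $X'$ \emph{isogenous} if the Hodge structures $T(X)_\QQ$ and $T(X')_\QQ$ are isomorphic, and put
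\[
\Delta(X)=|\disc T(X)|\cdot|\disc\End_{\mathrm{Hdg}}T(X)|.
\]
The second factor is the discriminant of an order in $E(X)$.

\begin{theorem}\label{thm:all}
There is a constant $c=c(n,k)$ such that the following hold for every $K$ of degree at most $k$ and every $S$.
\begin{enumerate}[\rm(i)]
\item The set $\Shaf_n(K,S)$ consists of at most $N^{c\log N}$ isogeny classes.
\item For every $B\geq1$, each class has at most $(NB)^c$ members with $\Delta(X)\leq B$.
\item Every non-exceptional member satisfies $\Delta(X)\leq N^c$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For a suitable $c=c(n,k)$, at most $N^{c\log N}$ members of $\Shaf_n(K,S)$ have a transcendental lattice whose rank is a power of two. Moreover, $|\Br(X_{\Qb})^{G_K}|\leq N^c$ for every even member $X$.
\end{corollary}

One would like to delete the word ``non-exceptional'' from Theorem \ref{thm:main}. We do not prove this; Remark \ref{rem:exc} explains where the argument stops. We also do not treat $b_2\leq4$, or ground fields of positive transcendence degree. The preprints \cite{EFGMS,EM,OAI} serve only to make $c$ independent of the deformation type. Without them, all results hold within each deformation type with $b_2\geq5$.

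\subsection{Method and related work}
We use Frobenius elements at a few primes of norm at most $N^c$. Their characteristic polynomials bound the discriminants, as in the work of Lieblich--Maulik--Snowden over finite fields \cite{LMS}. The distinction between even and odd is the one Charles found for the jumping of Picard numbers \cite{Cha}, and $\epsilon_X$ is the jump character of Costa--Elsenhans--Jahnel \cite{CEJ}.

The main step is Proposition \ref{prop:isog}, an isogeny estimate without heights. Two nearly self-dual Galois stable lattices which are far apart give a Galois character modulo a large prime power. Class field theory turns this character into a congruence between Frobenius eigenvalues, and our primes are chosen so that the congruence is not an equality. This use of determinant characters goes back to Faltings \cite{Fal} and Raynaud \cite{Ray}. The closest earlier work on them is that of Larson--Vaintrob \cite{LV}, who work modulo a prime. From \cite{FLTZ} we take the uniform Kuga--Satake construction and the unramifiedness of twists.

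\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{sec:gen} collects the results that we quote. Section \ref{sec:char} studies characters modulo prime powers, and Section \ref{sec:frob} chooses the Frobenius elements. Section \ref{sec:lat} bounds the transcendental lattices. Section \ref{sec:pol} passes from lattices to varieties over $K$. The main results are proved in Section \ref{sec:proofs}.

\section{Generalities}\label{sec:gen}

Fix $n$ and $k$. A number is \emph{bounded} if its absolute value is at most a constant depending only on $n$ and $k$. The letter $c$ denotes a bounded positive integer which may change at each occurrence. In particular, $c$ never depends on a prime $\ell$. We fix embeddings $\Qb\subset\Qb_\ell$ and normalize $v_\ell(\ell)=1$. Frobenius elements are arithmetic.

\subsection{Hyper-K\"ahler varieties}
For $X\in\Shaf_n(K,S)$ write $H=H^2(X_\CC,\ZZ(1))$, with Beauville--Bogomolov form $q$, and $\delta=|\disc H|$. Put $T=T(X)$, $t=\operatorname{rk}T$, $E=E(X)$ and $T_\ell=T\otimes\ZZ_\ell$. The Galois module $H\otimes\ZZ_\ell$ is unramified outside $S$ and $\ell$ \cite[\S3]{FLTZ}. Since there are finitely many deformation types, we have the following facts.
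\begin{enumerate}
\item[(H1)] The rank of $H$, $\delta$, the Fujiki constant and $|H^3(X_\CC,\ZZ)_{\mathrm{tors}}|$ take finitely many values.
\item[(H2)] For an ample class $h$, the group $\Aut(X_\CC,h)$ has bounded order. Indeed, its image in $\GL(H)$ is finite, and the kernel is a finite deformation invariant (Huybrechts, Hassett--Tschinkel; see \cite[Theorem 2.8]{FLTZ}).
\item[(H3)] The ample cone is cut out in the positive cone by inequalities $q(w,\cdot)>0$, for a set of classes $w\in\Pic(X_\CC)$ with $q(w)$ bounded \cite{AV15,AV17,AV20}.
\item[(H4)] A Hodge isometry class of pairs $(H,h)$ comes from a bounded number of polarized varieties $(X_\CC,h)$. This is the Torelli theorem \cite{Ver}, \cite[Theorem 1.3]{Mar}, together with the finiteness of the index of the monodromy group in $\mathrm{O}(H)$ \cite[Theorem 8.2]{BL}.
\end{enumerate}
We enlarge $S$ so that it contains all places dividing $30$, any of the numbers $\delta$, or any of the orders in (H2). This multiplies $N$ by a bounded factor.

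The Hodge structure $T_\QQ$ is irreducible. Write $T\otimes\Qb=\bigoplus_\sigma T_\sigma$, where $\sigma$ runs over the embeddings $E\to\Qb$. By Zarhin \cite{Zar83}, the adjoint involution of $q$ is complex conjugation on $E$, and the Mumford--Tate group $\bG$ of $T_\QQ$ satisfies
\begin{equation}\label{eq:MT}
\bG_{\Qb}=\prod_\sigma\SO(T_\sigma)\quad(E\text{ totally real}),\qquad
\bG_{\Qb}=\prod_{\{\sigma,\bar\sigma\}}\GL(T_\sigma)\quad(E\text{ CM}).
\end{equation}
In both cases $T_{\bar\sigma}$ is dual to $T_\sigma$. In the first case $\dim T_\sigma\geq3$ \cite[Lemma 3.2]{vG}.

\subsection{Small fields and small primes}
A subfield of $\Qb$ is \emph{small} if it has bounded degree and is unramified at the primes not dividing $N$. Small fields are stable under composita and Galois closures. They have discriminant at most $N^c$, by Hensel's bound for the different. Hence there are at most $N^c$ of them \cite{Schm}.

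\begin{lemma}\label{lem:cheb}
Let $L/K'$ be a Galois extension of small fields.
\begin{enumerate}[\rm(i)]
\item Let $c_0$ be bounded. Each conjugacy class of $\Gal(L/K')$ is the Frobenius class of at least $N^{c_0}$ primes of $K'$ of degree one, with pairwise distinct residue characteristics $p\nmid N$, $p\leq N^c$.
\item Let $\rho\colon G_{K'}\to\GL_d(\ZZ_3)$ be unramified outside $N$, with $d$ bounded. Let $\Theta$ be a polynomial over $\QQ_3$ of bounded degree in the matrix entries. Suppose that $\Theta\circ\rho$ is not identically zero on a coset $g_0G_L$. Then there are two primes as in {\rm(i)}, each with a Frobenius element in $g_0G_L$ at which $\Theta\circ\rho\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the effective Chebotarev theorem of Weiss \cite{Wei} and Thorner--Zaman \cite[\S3]{TZ}, for $y\geq(2|D_L|)^c$ the class belongs to at least $y/((2|D_L|)^c\log y)$ primes of norm at most $y$. At most $c\sqrt y$ of these have degree greater than one. This gives (i).

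For (ii) we use the argument of Faltings \cite{Fal}, \cite{Del85}. Let $R$ be the $\ZZ_3$-algebra spanned by the image of $G_L$ in $\bigoplus_{i\leq\deg\Theta}\End(\rho^{\otimes i})$. It has bounded rank, and $g\mapsto\Theta(\rho(g_0g))$ extends to a non-zero linear form $\theta$ on $R$. Choose $g_1\in G_L$ such that $\theta(g_1)$ generates $\theta(R)$. The kernel of $G_L\to(R/3R)^\times$ is $G_{L'}$ for a small field $L'$, Galois over $K'$, and $\Theta\circ\rho$ has no zero on $g_0g_1G_{L'}$. Apply (i) to $L'/K'$.
\end{proof}

\subsection{Kuga--Satake varieties}
\begin{proposition}\label{prop:KS}
For $X\in\Shaf_n(K,S)$ there are a small field $L\supset K$, totally imaginary and Galois over $\QQ$, and an abelian variety $A/L$ of bounded dimension, with the following properties.
\begin{enumerate}[\rm(a)]
\item The group $G_L$ acts trivially on $H/3\delta H$, on $\Pic(X_{\Qb})$ and on $A[15]$. The variety $A$ has good reduction outside $N$.
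\item There is an embedding of Hodge structures $T_\QQ\to\End H^1(A_\CC,\QQ)$ whose $\ell$-adic realizations are $G_L$-equivariant.
\item At places of $L$ not above $\ell$, inertia acts unipotently on $T_\ell$. At places above $\ell$, the representation $T\otimes\QQ_\ell$ is semistable with Hodge--Tate weights in $[-1,1]$.
\item The image of $G_L$ in $\GL(T_\ell)$ is an open subgroup of $\bG(\QQ_\ell)$.
\item Let $\fp$ be a prime of $L$ above $p\nmid N$. The eigenvalues $\alpha$ of $F_\fp$ on $T_\sigma\otimes\Qb_\ell$ form a multiset in $\Qb$ which is independent of $\ell\neq p$. They have bounded degree, all their complex absolute values are $1$, and $\mathrm{N}\fp\cdot\alpha^{\pm1}$ is an algebraic integer.
\end{enumerate}
Any two members $X,X'$ admit a common $L$, and then every Hodge isomorphism $T(X')_\QQ\to T(X)_\QQ$ is $G_L$-equivariant.
\end{proposition}

\begin{proof}
Choose a polarization over $K$ with primitive lattice $P$, and embed $P(2)$ in the unimodular lattice $\Sigma$ of \cite[\S5.5]{FLTZ}. Let $g\in G_K$ act trivially on $H/12\delta H$. Then $g$ has determinant one, and $g-1$ maps the dual of $P(2)\otimes\widehat\ZZ$ into $6P\otimes\widehat\ZZ$. So $g$ extends by the identity on $P^\perp$ to an isometry of $\Sigma\otimes\widehat\ZZ$ congruent to $1$ modulo $3$. Hence $X$ acquires an orientation and a level $3$ structure over a small field. Over a small field, the uniform Kuga--Satake construction \cite[Theorem 5.13, Proposition 5.15, Corollary 5.16]{FLTZ} then gives $A$ with rational $3$-torsion, with good reduction outside $N$, and satisfying (b). Adjoin $A[5]$ and $\mu_3$ and take the Galois closure to obtain $L$.

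A finite group acting on a lattice, trivially modulo $3$, acts trivially. This completes (a). By Raynaud's criterion $A$ is semistable everywhere, so (b) implies (c).

By Deligne \cite{Del82}, $G_L$ acts on each lattice of Hodge tensors of $A$ through a finite group, compatibly for all $\ell$. The action is trivial modulo $3$, hence trivial. Thus $G_L$ acts through the Mumford--Tate group of $A$, and on $T$ through $\bG$. The same argument for $A\times A'$ proves the last assertion. Openness in (d) is the Mumford--Tate conjecture in degree two \cite[Theorem 1.6.1]{And}, combined with \cite{Bog}.

Kisin and Zhou \cite[Theorem 1.1]{KZ} show that, at a prime of good reduction with $p>2$, every regular class function over $\QQ$ on the Mumford--Tate group of $A$ takes at $F_\fp$ a rational value independent of $\ell\neq p$. Apply this to the functions $g\mapsto\tr(ag^j\,|\,T_\QQ)$ with $a\in E$. This gives the independence and the bounded degree in (e). The rest holds because, by (b), each $\alpha$ is a quotient of two Frobenius eigenvalues of $A$.
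\end{proof}

\section{Characters modulo prime powers}\label{sec:char}

The following lemma is uniform in $\ell$. The reduction to a free module in its proof follows an idea of Raynaud \cite{Ray} and T.~Liu \cite{Liu}.

\begin{lemma}\label{lem:local}
Let $L_v/\QQ_\ell$ have bounded degree, and let $\Lambda$ be a Galois stable lattice in a semistable representation of $G_{L_v}$ with bounded Hodge--Tate weights. Suppose that $\Lambda$ has a quotient $\ZZ/\ell^r$ on which $G_{L_v}$ acts by a character $\chi$. Then there are bounded integers $w\geq1$ and $a$ such that
\[
\chi^w\equiv\cyc^{\,a}\pmod{\ell^{\lceil r/c\rceil}}\quad\text{on inertia.}
\]
\end{lemma}

\begin{proof}
Let $e$ be the ramification index, $\kappa$ the residue field and $\pi$ a uniformizer, with Eisenstein polynomial $\mathsf E\in W(\kappa)[u]$. Put $\fS=W(\kappa)[[u]]$, with $\varphi(u)=u^\ell$. Let $G_\infty$ be the absolute Galois group of $L_v(\pi^{1/\ell^\infty})$, for a compatible system of roots. We use Fontaine's covariant equivalence between representations of $G_\infty$ and \'etale $\varphi$-modules over the $\ell$-adic completion of $\fS[1/u]$. The module of $\cyc^{-1}$ has a basis on which $\varphi$ acts by $\mathsf E$ times a unit of $\fS$.

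Say that a $\varphi$-module $\mathfrak M$ over $\fS$ has height at most $\eta$ if $\mathsf E^\eta$ kills the cokernel of $\varphi^*\mathfrak M\to\mathfrak M$. After a bounded Tate twist, the \'etale $\varphi$-module of $\Lambda$ is spanned by a finite free $\varphi$-stable $\fS$-module of height at most $\eta$, with $\eta\geq1$ bounded \cite[\S2.1]{Kis}. Let $\fN$ be its image in the module $D$ of $\chi$. The module $D$ is free of rank one over $\fS[1/u]/\ell^r$, and $\fN[1/u]=D$.

\emph{Step 1: a free subquotient.}
For $0\leq i<j\leq r$ put $\fN_{i,j}=(\fN\cap\ell^iD)/(\fN\cap\ell^jD)$. It embeds in $\ell^iD/\ell^jD$, and $\varphi$ is flat on $\fS$, so $\varphi^*\fN_{i,j}\to\fN_{i,j}$ is injective. By the snake lemma, each $\fN_{i,j}$ has height at most $\eta$.

Identify $\ell^jD/\ell^{j+1}D$ with $D/\ell D=\kappa((u))\,y_0$, and write $\varphi(y_0)=f_0y_0$. Then $\fN_{j,j+1}=u^{a_j}\kappa[[u]]\,y_0$ with $a_0\geq a_1\geq\cdots$, and
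\[
0\leq\operatorname{ord}_u(f_0)+(\ell-1)a_j\leq e\eta .
\]
Hence $a_j$ is constant on some range $i\leq j<i+s$ with $s\geq r/(e\eta+1)$. A lift $y$ of a generator of $\fN_{i,i+1}$ is then a basis of $\fN_{i,i+s}$ over $\fS/\ell^s$. It is also a basis of $\ell^iD/\ell^{i+s}D\cong D/\ell^sD$, the module of $\chi$ modulo $\ell^s$. We have $\varphi(y)=fy$, where $f$ divides $\mathsf E^\eta$ in $\fS/\ell^s$.

\emph{Step 2: comparison with $\mathsf E$.}
By Weierstrass preparation, $f$ is a unit times a distinguished polynomial $P\in W(\kappa)[u]$ of degree $d\leq e\eta$. Each root $z$ of $P$ has $v_\ell(\mathsf E(z))\geq s/\eta$. So $v_\ell(z-\pi')\geq s/(e\eta)$ for some root $\pi'$ of $\mathsf E$. By the bound for the different, the difference of two distinct roots of $\mathsf E$ has valuation less than $e$.

If $s\geq e^2\eta$, then $\pi'$ is unique. The map $z\mapsto\pi'$ is then Galois equivariant and $\mathsf E$ is irreducible, so each root of $\mathsf E$ is attained $d/e$ times. Thus $P\equiv\mathsf E^{d/e}$ modulo $\ell^{\lceil s/(e\eta)\rceil}$. If $s<e^2\eta$, we use instead $P^e\equiv u^{de}\equiv\mathsf E^d$ modulo $\ell$. In both cases
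\[
P^e\equiv\mathsf E^d\pmod{\ell^{r'}},\qquad r'=\lceil s/(e^2\eta)\rceil .
\]
So the module of $\psi=\chi^e\cyc^{\,d}$ modulo $\ell^{r'}$ has a basis on which $\varphi$ acts by a unit of $\fS$. Such a module becomes trivial over $W(\bar\kappa)[[u]]$. Hence $\psi|_{G_\infty}$ is unramified.

\emph{Step 3: from $G_\infty$ to $G_{L_v}$.}
The abelian extension of $L_v^{\mathrm{ur}}$ cut out by $\psi$ lies in $L_v^{\mathrm{ur}}(\pi^{1/\ell^\infty})$. The closed commutator subgroup of inertia acts on the compatible systems of roots of $\pi$ through a subgroup $\ell^j\ZZ_\ell(1)$, with $j\leq\infty$. So the maximal abelian subextension is $L_v^{\mathrm{ur}}(\pi^{1/\ell^j})$. Let $\nu\leq2e$ be the number of roots of unity of $\ell$-power order in $L_v^{\mathrm{ur}}$. By Schinzel \cite[Theorem 2]{Schi}, if $Z^{\ell^i}-\pi$ has abelian Galois group over this field, then $\pi^\nu$ is an $\ell^i$-th power in it. Therefore $\ell^j\leq2e$, and $\psi^{(2e)!}$ is unramified.
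\end{proof}

Now let $X$ and $L$ be as in Proposition \ref{prop:KS}. For $b=\sum b_\tau\tau\in\ZZ[\Gal(L/\QQ)]$ and $x\in L^\times$ write $x^b=\prod\tau(x)^{b_\tau}$. A direct summand $U\subset T_\ell$ is \emph{stable modulo $\ell^r$} if $gU\subset U+\ell^rT_\ell$ for all $g\in G_L$.

\begin{proposition}\label{prop:char}
There are a bounded integer $w\geq1$ and a set $\mathcal B\subset\ZZ[\Gal(L/\QQ)]$ of elements with bounded coefficients, both independent of $\ell$, with the following property. Let $U\subset T_\ell$ be stable modulo $\ell^r$, with $r\geq1$, and let $\chi$ be the determinant of $U/\ell^rU$. Modulo $\ell^{\lceil r/c\rceil}$, the character $\chi$ is unramified outside $\ell$, and there is $b\in\mathcal B$ such that
\[
\chi\bigl((x)\bigr)^w\equiv x^b\qquad\text{for all }x\in L^\times\text{ prime to }\ell.
\]
Here $\chi$ is evaluated on ideals through the Artin map.
\end{proposition}

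\begin{proof}
Let $j=\operatorname{rk}U$. The character $\chi^{-1}$ is a quotient of the dual of $\bigwedge^jT_\ell$. If $g$ lies in an inertia group away from $\ell$, then $g$ is unipotent, so $(\chi(g)-1)^{2^t}\equiv0$ modulo $\ell^r$. This proves the first claim. At each $v\mid\ell$, Lemma \ref{lem:local} gives $\chi^w\equiv\cyc^{\,a_v}$ on inertia, and we may take the same $w$ for all $v$ and $\ell$. Artin reciprocity yields $\chi((x))^w\equiv\prod_{v\mid\ell}\mathrm N_{L_v/\QQ_\ell}(x)^{a_v}$, which has the required form.
\end{proof}

\section{Generic Frobenius elements}\label{sec:frob}

Keep $X$, $L$, $w$ and $\mathcal B$ as above. Suppose that $F\in\bG(\Qb_\ell)$ has distinct eigenvalues on each $T_\sigma$. Let $\Omega(F)$ be the set of pairs $(\sigma,\alpha)$, where $\alpha$ is an eigenvalue on $T_\sigma$. It carries the involution $(\sigma,\alpha)^*=(\bar\sigma,\alpha^{-1})$. For $I\subset\Omega(F)$, let $\alpha_I$ be the product of the eigenvalues in $I$.

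We call $I$ \emph{non-central} if the function $1_I-1_{I^*}$ is non-constant on the fibre of $\Omega(F)$ over some $\sigma$. A subspace of $T\otimes\QQ_\ell$ stable under $E$ and $F$ determines a subset $I$, and we call the subspace non-central if $I$ is.

Let $\mathfrak g$ be the Lie algebra of $\bG$ and $\mathfrak t$ a Cartan subalgebra over an algebraic closure. The same definition applies to sets $I$ of pairs $(\sigma,\mu)$, where $\mu$ is a weight of $\mathfrak t$ on $T_\sigma$. By \eqref{eq:MT}, such a set is non-central exactly when the sum $\mu_I$ of its weights is non-zero on $\mathfrak t\cap[\mathfrak g,\mathfrak g]$. The weights on each $T_\sigma$ are distinct. If $X$ is even, all weights on $T$ are distinct.

Let $h_L$ be the class number of $L$. Call $b\in\mathcal B$ \emph{admissible} if $u^b$ is a root of unity for all $u\in\cO_L^\times$.

\begin{lemma}\label{lem:generic}
There are a small Galois extension $L'/L$ and a conjugacy class in $\Gal(L'/L)$ such that every prime $\fp\nmid N$ with this Frobenius class has the following properties.
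\begin{enumerate}[\rm(a)]
\item The eigenvalues of $F_\fp$ are distinct on each $T_\sigma$, and on all of $T$ if $X$ is even.
\item If $I\subset\Omega(F_\fp)$ is non-central, $b$ is admissible and $\fp^{h_L}=(y)$, then $\alpha_I^{wh_L}/y^b$ is not a root of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:KS}(e) we may work with $\ell=3$. Let $b$ be admissible. For an ideal $\mathfrak a$ prime to $3$ with $\mathfrak a^{h_L}=(y)$, put $z_b(\mathfrak a)=h_L^{-1}\log(y^b)$, using the $3$-adic logarithm. This is well defined, and $z_b((x))=\log(x^b)$. By class field theory, $z_b$ is a continuous additive character of $G_L$, unramified outside $3$, with values in a completion of $L$. The joint image of the $z_b$ is a free $\ZZ_3$-module of bounded rank. Let $\mathfrak z$ be its $\QQ_3$-span.

Let $\Gamma$ be the image of $G_L$ in $(1+3\End T_3)\times\mathfrak z$. It is a torsion-free pro-$3$ group of bounded rank, so it has a uniform characteristic subgroup $\Gamma_0$ of bounded index. The logarithm identifies $\Gamma_0$ with a lattice $\mathfrak h_0$ in a Lie subalgebra $\mathfrak h\subset\mathfrak g_{\QQ_3}\oplus\mathfrak z$. It takes the cosets of $\Gamma_0^{3^j}$ to the cosets of $3^j\mathfrak h_0$. For these facts see \cite[Chapters 3, 4 and 7]{DDMS}. By Proposition \ref{prop:KS}(d), $\mathfrak h$ surjects onto $\mathfrak g_{\QQ_3}$, so it contains $[\mathfrak g,\mathfrak g]\oplus0$.

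Over $\Qb_3$, consider the polynomial on $\mathfrak t\oplus\mathfrak z$ given by
\[
\Theta=\prod_{\mu\neq\mu'}(\mu-\mu')\cdot\prod_{I,\,b}(w\mu_I-z_b).
\]
The products run over ordered pairs of distinct weights, non-central $I$ and admissible $b$. It is invariant under the Weyl group. By Chevalley's theorem it extends to a $\bG$-invariant polynomial of bounded degree on $\mathfrak g\oplus\mathfrak z$. The space $\mathfrak h\cap(\mathfrak t\oplus\mathfrak z)$ surjects onto $\mathfrak t$ and contains $(\mathfrak t\cap[\mathfrak g,\mathfrak g])\oplus0$, so no linear factor of $\Theta$ vanishes on it. Hence $\Theta$ is non-zero on $\mathfrak h_0$.

Choose a basis of $\mathfrak h_0$ and scale $\Theta$ so that the least valuation of a coefficient is $0$. By Lagrange interpolation, $\Theta$ has bounded valuation at some point with coordinates in $\{0,\dots,\deg\Theta\}$. So $\Theta$ has no zero on some coset of $3^c\mathfrak h_0$. Let $L'$ be the fixed field of $\Gamma_0^{3^c}$, and take the class of this coset. For $\fp$ in the class, $\Theta$ does not vanish at the logarithm of $F_\fp$. This gives (a), and it gives $w\log\alpha_I\neq z_b(\fp)$, which implies (b).
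\end{proof}

\begin{proposition}\label{prop:Q}
There is a positive integer $Q\leq N^c$ such that, for every prime $\ell$, some $F\in G_L$ has the following properties on $T\otimes\Qb_\ell$.
\begin{enumerate}[\rm(a)]
\item The eigenvalues of $F$ on each $T_\sigma$ are distinct, and their differences have valuation at most $v_\ell(Q)$. If $X$ is even, the same holds on all of $T$.
\item If $V\subset T\otimes\QQ_\ell$ is a non-central subspace and $V\cap T_\ell$ is stable modulo $\ell^r$, then $r\leq c\,v_\ell(Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Minkowski's theorem, a prime $\fp$ of $L$ contains an element $y_\fp\neq0$ whose conjugates have absolute value at most $(|D_L|^{1/2}\mathrm N\fp)^{1/[L:\QQ]}$. Then $(y_\fp)=\fp\mathfrak c$ with $\mathrm N\mathfrak c\leq|D_L|^{1/2}$, and there are at most $N^c$ such ideals $\mathfrak c$. By Lemma \ref{lem:cheb}(i), the class of Lemma \ref{lem:generic} contains four primes of degree one with the same $\mathfrak c$, and with distinct residue characteristics which are at most $N^c$ and prime to $N$. Split them into two pairs.

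Let $\fp\mid p$ and $\fp'\mid p'$ be one pair, and put $x=y_\fp/y_{\fp'}$. Then $(x)=\fp/\fp'$, and the conjugates of $x^{\pm1}$ have absolute value at most $N^c$. We claim that
\begin{equation}\label{eq:nonzero}
\alpha_I^w-x^b\alpha_{I'}^w\neq0
\end{equation}
for all non-central $I\subset\Omega(F_\fp)$, all $I'\subset\Omega(F_{\fp'})$ and all $b\in\mathcal B$.

Suppose not. Then all complex absolute values of $x^b$ are $1$, so $x^{(1+\iota)b}=1$ for every complex conjugation $\iota\in\Gal(L/\QQ)$. Since $p$ splits completely in $L$, the valuations above $p$ give $(1+\iota)b=0$. So all complex absolute values of $z^b$ are $1$, for every $z\in L^\times$. By Kronecker's theorem, $b$ is admissible. Write $\fp^{h_L}=(y)$ and $y'=yx^{-h_L}$, so that $\fp'^{\,h_L}=(y')$. We have
\[
\alpha_I^{wh_L}/y^b=\alpha_{I'}^{wh_L}/y'^{\,b}.
\]
The left side is a unit outside $p$ and the right side is a unit outside $p'$. So this number is a unit with all complex absolute values $1$, that is, a root of unity. This contradicts Lemma \ref{lem:generic}(b) and proves the claim.

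Consider the numbers \eqref{eq:nonzero} and the non-zero differences of eigenvalues of $F_\fp$. There are boundedly many of them. After multiplication by $(pp')^c$, they are algebraic integers of bounded degree whose conjugates are at most $N^c$ in absolute value. Let $Q$ be the product of the absolute values of the norms of these integers, taken over both pairs. Then $Q\leq N^c$.

Given $\ell$, choose a pair with $\ell\neq p,p'$ and put $F=F_\fp$. Part (a) is clear. In (b) we may assume $r\geq1$. Let $I$ be the subset attached to $V$, and let $\chi$ be the determinant of $V\cap T_\ell$ modulo $\ell^r$. Then $\chi(F_\fp)\equiv\alpha_I$. The value $\chi(F_{\fp'})$ is a root modulo $\ell^r$ of the characteristic polynomial of $F_{\fp'}$ on $\bigwedge^{\dim V}T_\ell$. So $v_\ell(\chi(F_{\fp'})-\alpha_{I'})\geq r/2^t$ for some $I'$. Proposition \ref{prop:char}, applied to $x$, now gives for some $b\in\mathcal B$
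\[
r/c\leq v_\ell\bigl(\alpha_I^w-x^b\alpha_{I'}^w\bigr)\leq v_\ell(Q).\qedhere
\]
\end{proof}

\section{Bounds for transcendental lattices}\label{sec:lat}

\subsection{Discriminants}
\begin{proposition}\label{prop:disc}
If $X\in\Shaf_n(K,S)$ is non-exceptional, then $\Delta(X)\leq N^c$.
\end{proposition}

\begin{proof}
Since $T$ is primitive, $T^\vee$ is the orthogonal projection of $H^\vee\subset\delta^{-1}H$. Suppose that $\xi\in\ZZ[G_K]$ kills $\Pic(X_{\Qb})$. Then
\begin{equation}\label{eq:kill}
\xi T_\ell^\vee=\xi(H^\vee\otimes\ZZ_\ell)\subset\delta^{-1}T_\ell .
\end{equation}
For $\xi=g-1$ with $g\in G_L$ the image even lies in $T_\ell$, because $g$ is trivial on $H/\delta H$. So $G_L$ acts trivially on $T^\vee/T$.

\emph{Suppose that $X$ is even.}
Fix $\ell$ and take $F$ as in Proposition \ref{prop:Q}. It lies in a special orthogonal group of even dimension and has distinct eigenvalues, so none of them is $\pm1$. As $\alpha-1$ divides $\alpha-\alpha^{-1}$, we get
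\begin{equation}\label{eq:det}
v_\ell\bigl(\det(F-1\,|\,T_\ell)\bigr)\leq t\,v_\ell(Q).
\end{equation}
Since $(F-1)T_\ell^\vee\subset T_\ell$, it follows that $\disc T$ divides $Q^t$.

The centralizer of $F$ is the \'etale algebra $M=\QQ_\ell[F]$, so $E\otimes\QQ_\ell\subset M$. Let $d_F$ be the discriminant of the characteristic polynomial of $F$; it has valuation at most $t^2v_\ell(Q)$. The discriminant of $\cO_M$ divides $d_F$, and $d_F\cO_M\subset\ZZ_\ell[F]$ preserves $T_\ell$. Letting $\ell$ vary, we find $D_E\mid Q^c$ and $Q^c\cO_E\subset\End_{\mathrm{Hdg}}T$. Hence $\Delta(X)\leq N^c$.

\emph{Suppose that $X$ is odd.}
Then $E=\QQ$, $t$ is odd, and $\epsilon=\epsilon_X$ does not occur in $\Pic(X_{\Qb})_\QQ$. Put $\nu=2[L:K]$, and let $\Theta(g)$ be the derivative at $1$ of the characteristic polynomial of $g^\nu$ on $T_3$. Each coset of $G_L$ in $G_K$ has Zariski dense image in $\SO(T)$ or in $-\SO(T)$, so $\Theta$ is not identically zero on it. By Lemma \ref{lem:cheb}(ii), the coset contains a Frobenius element $g$ with $\Theta(g)\neq0$, at a prime of norm $p\leq N^c$.

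The element $g^\nu$ is a power of a Frobenius element of $L$. By Proposition \ref{prop:KS}(e), its characteristic polynomial is $(Z-1)R(Z)$ for all $\ell\neq p$, where $p^{\nu t}R(1)$ is a non-zero integer of absolute value at most $N^c$. On the orthogonal complement of the line fixed by $g^\nu$, the element $g$ has no eigenvalue $\pm1$, and hence has determinant one. So $g$ acts on this line by $\epsilon(g)$, and $(g-\epsilon(g))R(g^\nu)=0$. As $g^\nu$ is trivial on $T_\ell^\vee/T_\ell$, this group is killed by $R(1)(g-\epsilon(g))$.

Using two primes for each coset, we obtain a positive integer $Q'\leq N^c$ such that $Q'(g-\epsilon(g))$ kills $T^\vee/T$ for all $g\in G_K$. Let $\xi=\sum\epsilon(g)g$, summed over representatives of $G_K/G_L$. By hypothesis $\xi$ kills $\Pic(X_{\Qb})$, so $\delta\xi$ kills $T^\vee/T$ by \eqref{eq:kill}. But $Q'\xi$ acts on $T^\vee/T$ as $Q'[L:K]$. So $\delta Q'[L:K]$ kills $T^\vee/T$, and $\Delta(X)=|T^\vee/T|\leq N^c$.
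\end{proof}

\subsection{An isogeny estimate}
The rest of the argument applies to exceptional varieties as well.

\begin{proposition}\label{prop:isog}
Let $X,X'\in\Shaf_n(K,S)$ be isogenous. There is an embedding of Hodge structures $T(X')\to T(X)$ of index at most $\bigl(N\Delta(X)\Delta(X')\bigr)^c$.
\end{proposition}

\begin{proof}
Choose a common field $L$. By Proposition \ref{prop:KS}, a Hodge isomorphism makes $T'=T(X')$ a $G_L$-stable lattice in $T_\QQ$. Its form is $q'=q(a\,\cdot,\cdot)$ for some $a\in E^\times$ with $\bar a=a$. Take $Q$ as in Proposition \ref{prop:Q} and put $Z=Q\Delta(X)\Delta(X')$. Both $T$ and $T'$ are stable under $Z\cO_E$, and $D_E\mid Z$.

Fix $\ell$, take the corresponding $F$, and put $\varepsilon=v_\ell(Z)$. For lattices in $T\otimes\QQ_\ell$, write $\Lambda\sim\Lambda'$ if $\ell^{c\varepsilon}\Lambda\subset\Lambda'\subset\ell^{-c\varepsilon}\Lambda$. When $\varepsilon=0$ this means equality.

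\emph{Step 1: diagonalizing the two lattices.}
By Proposition \ref{prop:Q}(a), the algebra $M=(E\otimes\QQ_\ell)[F]$ is a product of fields $M_i$, and $T\otimes\QQ_\ell=\bigoplus V_i$ with $\dim_{M_i}V_i=1$. The discriminant of the order $(\cO_E\otimes\ZZ_\ell)[F]$ has valuation at most $c\varepsilon$. Hence $T_\ell\sim\cO_MT_\ell$ and $T'_\ell\sim\cO_MT'_\ell$, and $M$ is unramified if $\varepsilon=0$. Write $\cO_MT_\ell=\bigoplus\Lambda_i$. Every $\cO_{M_i}$-lattice in $V_i$ is a multiple of $\Lambda_i$, so there are integers $n_i$ with
\begin{equation}\label{eq:diag}
T'_\ell\sim\bigoplus_i\ell^{n_i}\Lambda_i .
\end{equation}

Each $i$ lies over a place $\lambda(i)$ of $E$. The adjoint involution preserves $M$, because it sends $F$ to $F^{-1}$. It permutes the factors by $i\mapsto i^*$, with $\lambda(i^*)=\overline{\lambda(i)}$, and $q$ pairs $V_i$ with $V_{i^*}$. Since $T_\ell\sim T_\ell^\vee$, the $q'$-dual of $T'_\ell$ is $\sim\bigoplus a^{-1}\ell^{-n_{i^*}}\Lambda_i$. It is also $\sim T'_\ell$. Normalizing $v_\lambda(\ell)=1$, we get a bounded $c_1$ with
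\begin{equation}\label{eq:dual}
|n_i+n_{i^*}+v_{\lambda(i)}(a)|\leq c_1\varepsilon\quad\text{for all }i.
\end{equation}

\emph{Step 2: over a fixed $\lambda$, the $n_i$ differ by at most $c\varepsilon$.}
Suppose they are not all equal, and let $s$ be the largest gap between consecutive values. We must show $s\leq c\varepsilon$, so assume $s>2c_1\varepsilon$. Let $J$ be the set of $i$ over $\lambda$ with $n_i$ below this gap. Put $V=\bigoplus_{i\in J}V_i$, with associated subset $I\subset\Omega(F)$. This is a non-zero proper $E_\lambda$-subspace of $T_\QQ\otimes_EE_\lambda$. So the fibres of $I$ over the embeddings $\sigma$ inducing $\lambda$ are non-empty, proper and of the same size, and the other fibres are empty.

We show that $V$ is non-central. If $\lambda\neq\bar\lambda$, then $1_I-1_{I^*}=1_I$ over such a $\sigma$, and this is non-constant. If $\lambda=\bar\lambda$, then $1_I-1_{I^*}$ has sum zero on every fibre, so it suffices to prove $J\neq J^*$. Choose $i$ and $j$ over $\lambda$ with $n_i$ minimal and $n_j$ maximal. By \eqref{eq:dual},
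\[
n_{i^*}\geq n_j+n_{j^*}-n_i-2c_1\varepsilon\geq n_j-2c_1\varepsilon>n_j-s .
\]
Thus $i\in J$ and $i^*\notin J$.

Every $g\in G_L$ preserves $T'_\ell$ and commutes with $E$. By \eqref{eq:diag}, for $i\in J$ we have
\[
g\Lambda_i\subset\bigoplus_{\lambda(j)=\lambda}\ell^{n_j-n_i-c\varepsilon}\Lambda_j\subset V+\ell^{r}T_\ell,\qquad r=s-c_2\varepsilon,
\]
with $c_2$ a bounded integer. If $r\geq1$, then $V\cap T_\ell$ is stable modulo $\ell^r$, and Proposition \ref{prop:Q}(b) gives $r\leq c\varepsilon$. In either case $s\leq c\varepsilon$.

\emph{Step 3: globalizing.}
Choose one exponent $n_i$ over each $\lambda$. Almost all of these vanish, so they define a fractional ideal $\mathfrak a$ of $\cO_E$. By Step 2,
\[
Z^c\mathfrak aT\subset T'\subset Z^{-c}\mathfrak aT .
\]
Change the Hodge isomorphism by an element of $E^\times$ so that $\mathfrak a$ becomes integral of norm at most $|D_E|^{1/2}\leq Z$. Then $Z^{c+1}T'$ is a sublattice of $T$ whose index is at most a bounded power of $Z$.
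\end{proof}

\begin{corollary}\label{cor:lattices}
In an isogeny class of $\Shaf_n(K,S)$, the transcendental lattices of the members with $\Delta\leq B$ fall into at most $(NB)^c$ Hodge isometry classes.
\end{corollary}

\begin{proof}
Fix one such member $X$. By Proposition \ref{prop:isog}, the lattice of any other is a pair $(T',q(a\,\cdot,\cdot))$. Here $T'\subset T$ has index at most $(NB)^c$, and $a$ lies in the maximal totally real subfield $E_0$ of $E$. There are at most $(NB)^c$ choices of $T'$.

Fix $T'$ and put $Y=[T:T']\Delta(X)$. Taking duals with respect to $q$, we have $aT'\subset T'^\vee\subset Y^{-3}T'$. So $Y^3a$ is an algebraic integer. Comparing discriminants gives $|\mathrm N_{E/\QQ}(a)|\leq B$. Hence there are at most $(NB)^c$ choices for the ideal $a\cO_{E_0}$. A unit $u\in\cO_{E_0}^\times$ congruent to $1$ modulo $Y$ preserves $T'$, so $a$ and $au^2$ give the same Hodge isometry class. These squares have index at most $(2Y)^c$ in $\cO_{E_0}^\times$.
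\end{proof}

\section{Polarizations and twists}\label{sec:pol}

\begin{lemma}\label{lem:chamber}
Let $\Xi$ be a lattice of signature $(1,*)$ and bounded rank, with $|\disc\Xi|\leq B$ and $B\geq2$. Let $\Pos$ be a component of its positive cone. Let $\cW\subset\Xi$ be a set of vectors with $q(w)\geq-\beta$, where $\beta>0$ is bounded. If
\[
C=\{y\in\Pos\mid q(w,y)>0\text{ for all }w\in\cW\}
\]
is non-empty, then it contains some $h\in\Xi$ with $q(h)\leq B^c$.
\end{lemma}

\begin{proof}
First let $\cW$ be empty. By Hermite's inequality there is a primitive $y\in\Xi$ with $|q(y)|\leq cB$. If $q(y)>0$, take $\pm y$. If $q(y)<0$, pass to $y^\perp$ and use induction on the rank. If $q(y)=0$, choose $z\in\Xi$ with $0<q(y,z)\leq B$. Then $0<q(z+jy)\leq2B$ for some $j\in\ZZ$.

In general the hyperplanes $w^\perp$ are locally finite in $\Pos$. Among the $y\in\Pos$ with $q(w,y)\geq0$ for all $w\in\cW$, choose one for which $\cW_y=\cW\cap y^\perp$ generates a lattice $R$ of maximal rank. Every $y'\in\Pos\cap R^\perp$ satisfies $q(w,y')>0$ for all $w\in\cW\setminus\cW_y$. Otherwise, the first point of the segment $[y,y']$ at which such a $w$ vanishes would contradict maximality.

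The lattice $R$ is negative definite and generated by vectors of bounded square. So there are boundedly many isometry classes of pairs $(R,\cW_y)$. The projection to $R_\RR$ of a point of $C$ pairs positively with $\cW_y$. Hence so does some $u\in R$ with $q(u)$ bounded. By the first paragraph, there is an integral $z\in\Pos\cap R^\perp$ with $q(z)\leq B^c$.

Let $w\in\cW\setminus\cW_y$. Then $q(w,z)\geq1$, and the projection $w'$ of $w$ to $z^\perp$ satisfies $|q(w')|\leq(\beta+1)q(w,z)^2$. By the Cauchy--Schwarz inequality, $|q(w,u)|\leq c\,q(w,z)$. So $h=jz+u$ lies in $C$ for a bounded integer $j$.
\end{proof}

\begin{proposition}\label{prop:pol}
Let $X\in\Shaf_n(K,S)$ satisfy $|\disc T(X)|\leq B$, with $B\geq2$.
\begin{enumerate}[\rm(i)]
\item We have $|\disc\Pic(X_{\Qb})|\leq\delta B$, and $X$ has a polarization $h$ over $K$ with $q(h)\leq B^c$.
\item At most $(NB)^c$ members of $\Shaf_n(K,S)$ have transcendental lattice Hodge isometric to $T(X)$.
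\end{enumerate}
\end{proposition}

\begin{proof}
(i) The first claim holds because $\Pic(X_{\Qb})=T^\perp$. Let $\Xi$ be its Galois invariant part and $\nu=[L:K]$. Since $\nu\Pic(X_{\Qb})\subset\Xi\oplus\Xi^\perp$, we have $|\disc\Xi|\leq cB$. The lattice $\Xi$ contains an ample class, so its complement $\Xi^\perp$ in $\Pic(X_{\Qb})$ is negative definite. For a class $w$ as in (H3), the projection $w_0$ to $\Xi_\QQ$ therefore has $q(w_0)\geq q(w)$. Moreover $\nu w_0\in\Xi$. Apply Lemma \ref{lem:chamber} to the vectors $\nu w_0$.

(ii) Choose a polarization $h$ as in (i) on each such member. Its lattice $H$ is an overlattice of $T\oplus\ZZ h\oplus R$, where $R$ is negative definite of discriminant at most $B^c$. By reduction theory there are at most $B^c$ choices of $R$. An overlattice is given by a subgroup, with boundedly many generators, of a group of order at most $B^c$. So there are at most $B^c$ Hodge isometry classes of pairs $(H,h)$. By (H4), the polarized varieties fall into at most $B^c$ isomorphism classes over $\Qb$.

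Fix $(X_0,h_0)$ in one of these classes, and let $(X_1,h_1)$ be another member of it. The geometric isomorphisms between them form a Galois set of bounded size, by (H2). Let $v\notin S$. Both varieties have essentially good reduction at $v$, and $v$ does not divide the order of $\Aut(X_{0,\Qb},h_0)$. Under these conditions, \cite[Lemma 6.2]{FLTZ} says that inertia at $v$ fixes every such isomorphism. So all of them are defined over a small Galois extension $K'/K$. The pair $(X_1,h_1)$ is determined by $K'$ and by a cocycle $\Gal(K'/K)\to\Aut(X_{0,\Qb},h_0)$. There are at most $N^c$ fields, and boundedly many cocycles for each.
\end{proof}

\section{The size of the Shafarevich sets}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Part (ii) follows from Corollary \ref{cor:lattices} and Proposition \ref{prop:pol}(ii). Part (iii) is Proposition \ref{prop:disc}.

For (i), attach $(L,A)$ to each $X$ by Proposition \ref{prop:KS}. There are at most $N^c$ choices of $L$ and of $g=\dim A$; fix them. The Hodge structure $T(X)_\QQ$ is one of the boundedly many irreducible constituents of $\End H^1(A_\CC,\QQ)$. So it suffices to count the varieties $A$ up to isogeny.

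The action of $G_L$ on the $3$-adic Tate module of $A$ factors through the Galois group $\Pi$ of the maximal pro-$3$ extension of $L$ unramified outside $N$. Its cyclic cubic subextensions are small, so $|\operatorname{Hom}(\Pi,\ZZ/3)|\leq N^c$. Thus $\Pi$ is generated by $d\leq c\log N$ elements.

Suppose that $A$ and $A'$ are not isogenous over $L$. By Faltings' semisimplicity and isogeny theorems \cite{Fal}, their $3$-adic representations have different traces. By Lemma \ref{lem:cheb}(ii), the traces differ at a prime of norm at most $N^c$. There they are integers of absolute value at most $N^c$. So they differ modulo $3^s$, for an integer $s\leq c\log N$ independent of $A$ and $A'$. Hence the number of isogeny classes is at most
\[
\bigl|\operatorname{Hom}\bigl(\Pi,\GL_{2g}(\ZZ/3^s)\bigr)\bigr|\leq3^{4g^2sd}\leq N^{c\log N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
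Part (i) follows from Theorem \ref{thm:all}(iii), Proposition \ref{prop:pol}(i) and the Fujiki relation. Part (ii) follows from Theorem \ref{thm:all} with $B=N^c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $X$ is odd, then $t$ has the odd divisor $\dim_ET_\QQ\geq3$. So $X$ is even when $t$ is a power of two, and Theorem \ref{thm:main}(ii) applies.

The group $\Br(X_{\Qb})$ is an extension of $H^3(X_\CC,\ZZ)_{\mathrm{tors}}$ by $(H/\Pic(X_{\Qb}))\otimes\QQ/\ZZ$, and $H/\Pic(X_{\Qb})$ is a Galois stable lattice in $T_\QQ$. If $X$ is even, \eqref{eq:det} shows that the Galois invariants of this divisible subgroup have order dividing $Q^t$. Conclude by (H1).
\end{proof}

\begin{remark}\label{rem:exc}
By Theorem \ref{thm:all}, the whole set $\Shaf_n(K,S)$ has at most $N^{c\log N}B^c$ elements, where $B\geq1$ is any upper bound for $\Delta$ on the exceptional members. Such a $B$ exists by Theorem \ref{thm:known}, but we have no estimate for it.

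The simplest open case is an exceptional K3 surface of Picard number one and degree $2\ell$, with $E=\QQ$ and $\ell$ a large prime. Every Galois element has the eigenvalue $1$ on $T$, so the argument of Proposition \ref{prop:disc} gives nothing. Modulo $\ell$ and up to semisimplification, the Galois group acts through $\SO_{20}\subset\SO_{21}$. This subgroup has the same rank and no non-trivial algebraic character, so Proposition \ref{prop:char} does not detect it either.
\end{remark}

\end{document}
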